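\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,array}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\width}{\operatorname{wd}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\bar}{\overline}
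\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\begin{document}
\title{Classification of log terminal surfaces of rank one and height 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palka and Pe{\l}ka classified log terminal del Pezzo surfaces of Picard rank one and height $3$. We remove the del Pezzo assumption. Over an algebraically closed field of any characteristic we classify all log terminal projective surfaces of rank one and height $3$, including those with numerically trivial or ample canonical divisor. We prove a Torelli theorem for them and verify Hwang's cascade conjecture in this class. We also find infinitely many singularity types shared by two non-isomorphic surfaces, among them a del Pezzo type which was thought to determine the surface.
\end{abstract}

\maketitle
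\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bar X$ be a normal projective surface over an algebraically closed field $\kk$. Let $X\to\bar X$ be its minimal resolution and $D$ the reduced exceptional divisor. The weighted graph of $D$ is the \emph{singularity type} of $\bar X$. Following Palka and Pe{\l}ka, we call the least value of $F\cdot D$, where $F$ is a fiber of a $\P^1$-fibration of $X$, the \emph{height} of $\bar X$.

In \cite{PP1} they classified del Pezzo surfaces of Picard rank one which have height at most $2$, or have a so-called descendant with elliptic boundary. The remaining log terminal del Pezzo surfaces of rank one and height $3$ are classified in \cite[Theorem A]{PP3}. For $\cha\kk\neq2,3$, a coarser description of all log terminal del Pezzo surfaces of rank one is due to Lacini \cite{La}, who built on \cite{KM}.

A log terminal surface of rank one and height at most $2$ is automatically del Pezzo. In height $3$ this is no longer so. Rational surfaces of rank one with ample canonical divisor were constructed by Keel and McKernan \cite{KM}, Koll\'ar \cite{Ko08}, and Hwang and Keum \cite{HK}. Alexeev and Liu \cite{AL} studied all surfaces of rank one obtained from four lines in $\P^2$ by blowing up nodes and contracting curves. Log terminal rational surfaces with numerically trivial canonical divisor were studied by Zhang \cite{Zh}. The constructions of \cite{HK,AL} start from a chosen configuration of curves. We prove a converse: in height $3$ there are six explicit configurations which yield every log terminal surface of rank one.

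\subsection{Main result}

The six configurations $(Z,B)$, called \emph{models}, are listed in Table \ref{table}. Each consists of a Hirzebruch surface $Z$ and a divisor $B=\bar H+\bar V_1+\dots+\bar V_\eta$, where $\bar H$ is a $3$-section and the $\bar V_j$ are distinct fibers. A \emph{recipe} is a list of operations which blow up $Z$ and remove $(-1)$-curves from the total transform of $B$. Each operation is specified by a finite choice and at most one positive rational number. The weighted graph of the resulting divisor is the \emph{outcome} of the recipe. It is read off from continued fractions, see Section \ref{sec:models}. A weighted graph is \emph{admissible} if it is the singularity type of a log terminal surface, see Section \ref{sec:prelim}, and $\ld$ denotes the log discrepancy.

\begin{theoremA}[Log terminal surfaces of height 3]\label{thm:main}\
\begin{enumerate}
\item Let $\bar X$ be a log terminal surface of rank one and height $3$. Then $(X,D)$ is produced by a recipe from Table \ref{table}.
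\item Conversely, every recipe with admissible outcome produces minimal resolutions of log terminal surfaces $\bar X$ of rank one and height at most $3$. Let $H_i$ be the horizontal components of $D$ and put $\lambda=\sum_i\ld(H_i)\,H_i\cdot F$. Then $K_{\bar X}$ is anti-ample, numerically trivial or ample according as $\lambda>1$, $\lambda=1$ or $\lambda<1$. In the last two cases the height equals $3$.
\item Each singularity type is the outcome of finitely many recipes. A recipe with admissible outcome produces an irreducible family of the dimension $m$ given in Table \ref{table}, in which each isomorphism class occurs finitely many times. In particular, if $\cha\kk\neq2,3$ then each type is realized by finitely many surfaces of rank one and height $3$.
\end{enumerate}
\end{theoremA}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|p{3.5cm}|p{2.4cm}|p{5.2cm}|p{1.5cm}}
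 & $\cha\kk$ & $Z$ and $\bar H$ & $\bar V_1,\dots,\bar V_\eta$ & recipe & $m$\\ \hline\hline
I & any & $\P^1\times\P^1$; $y=0,1,\infty$ & $z=0,1,\infty$ &
cut all edges outside:\newline
(Ia) the path $H_1V_1H_2V_2H_3$; or\newline
(Ib) the paths $V_2H_1V_1H_2$, $H_3V_3$; or\newline
(Ic) the path $H_1V_1H_2V_2H_3V_3$, after first blowing up $V_1\cap H_3$ & $0$\\ \hline
II & $\neq2$ & $\F_1$; $\bar H_1$ the negative section, $\bar H_2\colon z=y^2$ & $z=1,0,\infty$ & open $P_2,P_3$; cut one edge $V_1H_2$ and one edge $H_1V_j$ & $0$\\ \hline
III & $\neq2,3$ & $\P^1\times\P^1$; $z=y^3-3y$ & $z=\infty,2,-2$ & open $P_1,P_2,P_3$ & $0$\\ \hline
IV & $2$ & as in II & any, $\eta\in\{3,4\}$ & open all $P_j$; cut one edge $H_1V_j$; at most one variation is allowed & $\eta-3$, plus $1$ for a sprout\\ \hline
V & $2$ & $\P^1\times\P^1$; $\bar H_1\colon y=\infty$, $\bar H_2\colon z=y^2$ & $z\neq\infty$, $\eta=3$ & open all $P_j$; cut one edge $H_1V_j$ & $1$\\ \hline
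VI & $3$ & $\P^1\times\P^1$; $z=y^3$ & any, $\eta\geq3$ & open all $P_j$; short openings are allowed & $\eta-3$
\end{tabular}
\medskip
\caption{Models and recipes. The fibers are $z=\mathrm{const}$. We view $\F_1$ as the projective closure of the $(z,y)$-plane blown up at the common point of these lines. The operations are described in Definition \ref{def:operations}.}
\label{table}
\end{table}

Different recipes can produce the same surface. The next result decides when this happens. A \emph{Cremona isometry} is an isometry of Picard lattices given by an element of the Weyl group, see Section \ref{sec:torelli}. Every isomorphism of surfaces induces one.

\begin{theoremA}[Torelli theorem]\label{thm:torelli}
Let $\bar X$, $\bar X'$ be log terminal surfaces of rank one and height $3$. Let $\phi\colon\Pic X\to\Pic X'$ be a Cremona isometry taking the components of $D$ onto those of $D'$. Then $\bar X$ and $\bar X'$ are produced by a common recipe. If this recipe has $m=0$, in particular if $\cha\kk\neq2,3$, then $\phi$ is induced by an isomorphism $\bar X\cong\bar X'$.

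If $-K_{\bar X}$ is nef, then instead of being Cremona it suffices that $\phi$ preserve the canonical class and the positive cone.
\end{theoremA}

\subsection{Consequences and complements}

Part (b) of the next result proves Hwang's cascade conjecture \cite[Conjecture 1.4]{Hw} for surfaces of height $3$.

\begin{propositionA}[Numerical restrictions and cascades]\label{prop:cascade}
Assume $\cha\kk\neq2,3$, and let $\bar X$ be a log terminal surface of rank one and height $3$.
\begin{enumerate}
\item The surface $\bar X$ is defined over the prime field and has at most four singular points. The components $D_i$ of $D$ satisfy $\sum_i(3+D_i^2)=8$. If $K_{\bar X}$ is nef then $K_{\bar X}^2<1$.
\item There is a sequence of contractions of $(-1)$-curves $X=X_0\to\dots\to X_n$ such that each $X_i$ is the minimal resolution of a log terminal surface of rank one, the last of which is del Pezzo.
\end{enumerate}
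\end{propositionA}

By \cite[Theorem A(b)]{PP3}, the surfaces considered there are determined by their singularity types, except for some families in characteristic $2$ and one pair of type $[2,2,3,(2)_5]+[3,2]$. Here $(2)_k$ means $2$ repeated $k$ times. That pair turns out to be the first member of an infinite series, and one more exception has to be added.

\begin{propositionA}[Exotic pairs]\label{prop:pairs}
In every characteristic, each of the following types is realized by two non-isomorphic log terminal surfaces of rank one and height $3$.
\begin{enumerate}
\item $[2,2,k,k-1,(2)_{k+1}]+[3,(2)_{k-2}]$ for $k\geq3$. The canonical divisor is anti-ample for $k=3$, numerically trivial for $k=4$, and ample for $k\geq5$.
\item $[2,4,(2)_5]+[2,3,2,2]$. Both surfaces are del Pezzo and have no descendant with elliptic boundary.
\end{enumerate}
\end{propositionA}

The absence of moduli in Theorem \ref{thm:main}(c) extends to every Picard rank as follows.

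\begin{propositionA}[Arbitrary rank]\label{prop:rank}
Assume $\cha\kk\neq2,3$. Log terminal surfaces of height $3$, Picard rank $\rho$ and a fixed singularity type, satisfying $K_{\bar X}^2>0$, depend on at most $\rho-1$ parameters. In particular, this holds for del Pezzo surfaces.
\end{propositionA}

We do not tabulate the solutions of $\lambda\geq1$, and we do not determine the largest number of surfaces sharing a singularity type. For $\lambda>1$ tables are given in \cite{PP1,PP3}; we comment on them in Section \ref{sec:comparison}.

\subsection{Outline of the proof}

Two ideas are taken from \cite{PP3}. One is to contract vertical $(-1)$-curves which meet the horizontal part of $D$ at most once. The other is to bound $\eta$ from below by means of a second fibration. Up to a birational map, models I--IV and model VI with $\eta=3$ appear in \cite[Proposition B]{PP3}; for model VI see also \cite{Be}.

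The new ingredient is the use of the inequality $K_X\cdot(K_X+D)\geq1$, which holds regardless of the sign of $K_{\bar X}$. It is well known that this intersection number detects blowups at smooth points of a boundary, cf.\ \cite{FZ}. In Section \ref{sec:count} we compute it on a Hirzebruch surface. The resulting inequality \eqref{eq:key} replaces the case-by-case study of degenerate fibers. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}, and the remaining results in Sections \ref{sec:torelli}--\ref{sec:comparison}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log terminal singularities}

The \emph{weight} of a curve $C$ is $-C^2$. We write $[b_1,\dots,b_n]$ for a chain of smooth rational curves with these weights, and $d(T)$ for the determinant of the negated intersection matrix of $T$, with $d(0)=1$. A \emph{fork} consists of a central curve with three chains $T_1,T_2,T_3$, its \emph{twigs}, attached by their ends.

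A weighted graph is admissible if all weights are at least $2$ and each connected component is a chain or a fork with $\sum_i1/d(T_i)>1$. A surface is log terminal exactly when $D$ is an snc divisor with smooth rational components and admissible graph \cite[3.40]{Ko13}. Such singularities are rational, so any such divisor on a smooth projective surface contracts to a projective $\Q$-factorial surface \cite{Ar}. An admissible fork has a twig $[2]$. Admissibility is preserved if one deletes vertices or lowers weights while keeping them at least $2$ \cite[Lemmas 2.2, 2.4]{PP3}.

Let $\pi\colon X\to\bar X$ be the minimal resolution of a log terminal surface, let $D=\sum_iD_i$, and put $b_i=-D_i^2$. Write
\[
\pi^*K_{\bar X}=K_X+\Delta_0,\qquad \Delta_0=\sum_i(1-\ld(D_i))D_i,\qquad 0<\ld(D_i)\leq1.
\]
On a connected component of $D$ the coefficients of $\Delta_0$ all vanish if all weights are $2$, and are all positive otherwise. On a chain $[b_1,\dots,b_n]$ the log discrepancies $a_i$ form the unique solution of
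\begin{equation}\label{eq:ld}
b_ia_i=a_{i-1}+a_{i+1},\qquad a_0=a_{n+1}=1.
\end{equation}

\begin{lemma}[Fibers]\label{lem:fiber}
Assume that $\bar X$ has rank one. Let $F$ be a fiber of a $\P^1$-fibration of $X$, put $\bar F=\pi_*F$, and write $\pi^*\bar F=F+f$.
\begin{enumerate}
\item $K_{\bar X}\cdot\bar F=F\cdot D-2-\sum_i\ld(D_i)\,D_i\cdot F$. In particular, if $F\cdot D\leq2$ then $\bar X$ is del Pezzo.
\item $\bar F^2=-f^2$, and the fibration is determined by the numbers $F\cdot D_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a), cf.\ \cite[Lemma 2.6]{PP3}, follows from $K_X\cdot F=-2$. For (b), the equations $f\cdot D_i=-F\cdot D_i$ determine $f$. The equality $F^2=0$ gives $\bar F^2=-f^2$, which determines the class of $\bar F$ because the rank is one.
\end{proof}

\begin{lemma}[The basic inequality]\label{lem:theta}
Put $\theta=K_X\cdot(K_X+D)$. Then
\begin{equation}\label{eq:theta}
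\theta=K_{\bar X}^2+\sum_i\ld(D_i)(b_i-2).
\end{equation}
If $K_{\bar X}^2>0$, or if $\bar X$ is rational of rank one, then $\theta\geq1$.
\end{lemma}
\begin{proof}
We have $K_{\bar X}^2=K_X\cdot(K_X+\Delta_0)$ and $K_X\cdot D_i=b_i-2$, which gives \eqref{eq:theta}. As $\theta$ is an integer, it suffices to show that it is positive. This is clear if $K_{\bar X}^2>0$. Otherwise $\bar X$ has rank one and $K_{\bar X}\equiv0$. Then $\theta=0$ would give $\Delta_0=0$ and $K_X\equiv0$, which is impossible on a rational surface.
\end{proof}

\subsection{Towers}\label{sec:towers}

A \emph{tower} is a nonempty sequence of blowups in which each center after the first lies on the exceptional curve of the preceding blowup. A birational morphism of smooth surfaces is a tower over a point exactly when the preimage of this point contains one $(-1)$-curve. Given a reduced divisor, we call a blowup \emph{inner} if its center is a singular point of this divisor, and \emph{outer} otherwise. After each blowup we replace the divisor by the sum of its proper transform and the exceptional curve.

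Every rational number $x>0$ has a unique expansion $x=b_0-1/(b_1-1/(\dots-1/b_n))$ with integers $b_0\geq1$ and $b_1,\dots,b_n\geq2$. To \emph{load} a vertex $P$ with $x$ means to increase its weight by $b_0$ and to attach to it the chain $[b_1,\dots,b_n]$, possibly empty, by the first vertex.

We use the following classical description, see \cite[\S2--3]{AL}, where loading is called grafting. Towers of inner blowups over a node $P\cap Q$ correspond bijectively to rational numbers $x>0$, their \emph{slopes}. After removing the $(-1)$-curve, the tower of slope $x$ changes the graph by erasing the edge $PQ$, loading $P$ with $x$, and loading $Q$ with $1/x$. The removed $(-1)$-curve joins the two free ends. For an integer slope $k$, the weight of $P$ grows by $k$, the weight of $Q$ grows by $1$, and $Q$ acquires the chain $[(2)_{k-1}]$.

\section{Models and recipes}\label{sec:models}

Let $(Z,B)$ be a model from Table \ref{table}. We denote proper transforms by dropping the bars. Let $e_j$ be the largest local intersection number of $\bar V_j$ and $\bar H$. If $e_j\geq2$, then $\bar V_j$ is tangent at a point $q_j$ to the \emph{multisection}, that is, to the component of $\bar H$ which is not a section. This tangency is resolved by $e_j$ blowups. Afterwards $V_j$ has weight $e_j$, and the last exceptional curve $P_j$, of weight $1$, meets $V_j$, the multisection, and an end of the exceptional chain $G_j=[(2)_{e_j-1}]$.

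Let $\Gamma$ be the weighted graph of the total transform of $B$ after resolving all tangencies. Its remaining weights and edges are as follows.
\[
\begin{array}{c|l|l|l}
 & (e_j) & \text{remaining weights} & \text{remaining edges}\\ \hline
\mathrm{I} & (1,1,1) & H_i\colon0,\ V_j\colon0 & \text{all }H_iV_j\\
\mathrm{II} & (1,2,2) & H_1\colon1,\ H_2\colon0,\ V_1\colon0 & \text{all }H_1V_j,\text{ two edges }V_1H_2\\
\mathrm{III} & (3,2,2) & H\colon1 & HV_2,\ HV_3\\
\mathrm{IV} & (2,\dots,2) & H_1\colon1,\ H_2\colon2\eta-4 & \text{all }H_1V_j\\
\mathrm{V} & (2,2,2) & H_1\colon0,\ H_2\colon2 & \text{all }H_1V_j,\ H_1H_2\\
\mathrm{VI} & (3,\dots,3) & H\colon3\eta-6 & \text{none}
\end{array}
\]

\begin{definition}[Operations]\label{def:operations}
Each operation below is a tower over a point of $Z$, followed by the removal of its $(-1)$-curve from the divisor.
\begin{enumerate}
\item To \emph{cut} an edge $PQ$ with slope $x$, perform the tower of slope $x$ over the corresponding node.
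\item To \emph{open} $P_j$, either remove $P_j$ or cut one of the three edges at $P_j$.
\item A \emph{short opening} stops after $e_j-1$ blowups over $q_j$. In $\Gamma$ it deletes $P_j$ and its neighbor in $G_j$, lowers the weights of $V_j$ and of the multisection by $1$, and joins these two by an edge.
\item To \emph{sprout} a curve $A$ with slope $x\geq1$, choose a point of $A$ lying on no other component and a smooth germ $Q$ transversal to $A$ there. Then cut $AQ$ with slope $x$ and forget $Q$. This loads $A$ with $x$ and, if $x>1$, creates a new connected component. Sprouts are exactly the towers at smooth points in which all blowups but the first are inner.
\end{enumerate}
In model IV a \emph{variation} is one of the following changes: one opening is short; or in one cut or opening the $(-1)$-curve is kept and then sprouted; or the cut at $H_1$ is replaced by sprouting $H_1$.
\end{definition}

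A recipe records the model, the number $\eta$, the operations and their slopes. It does not record the positions of the fibers or of the sprouting point.

\section{Contraction to a Hirzebruch surface}\label{sec:count}

In this section $\bar X$ is a log terminal surface of height $3$ and arbitrary Picard rank $\rho$. For a $\P^1$-fibration $p$ of $X$ with $F\cdot D=3$, let $H$ be the horizontal part of $D$. Let $w$ and $c$ be the numbers of its irreducible and connected components. We choose $p$ so that
\begin{equation}\label{eq:max}
\text{$w$ is maximal and, subject to this, $c$ is maximal.}
\end{equation}
Thus $w$ is the \emph{width} $\width(\bar X)$ of \cite{PP3}. Since the components of $H$ are rational, so is $X$.

\begin{lemma}[The minimal model]\label{lem:model}
There is a birational morphism $\psi\colon X\to Z$ over $\P^1$ onto a Hirzebruch surface, which maps $H$ isomorphically onto its image $\bar H$. Let $\Sigma$ be a section of least self-intersection. One of the following holds.
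\begin{enumerate}
\item $c=3$, $Z=\P^1\times\P^1$ and $\bar H\sim3\Sigma$.
\item $c=2$, $Z=\F_1$ and $\bar H=\Sigma+Q$, where $Q$ is the pullback of a reduced conic and is disjoint from $\Sigma$.
\item $c=1$, $Z=\P^1\times\P^1$ and $\bar H\sim3\Sigma+F$.
\end{enumerate}
In each case $K_Z\cdot(K_Z+\bar H)=c-1$.
\end{lemma}
\begin{proof}
A degenerate fiber contains two $(-1)$-curves, or one of multiplicity at least $2$. As $F\cdot H=3$, it contains a $(-1)$-curve $L$ with $L\cdot H\leq1$. Its contraction is an isomorphism on $H$. Repeating this we reach some $Z=\F_n$.

Write $\bar H\sim3\Sigma+bF$. Since $H$ is a forest of rational curves, adjunction gives $1-c=2b-2-3n$. Hence $n\equiv3-c\pmod2$ and $\bar H\cdot\Sigma=\frac12(3-c-3n)$. If $n=0$ we get (a) or (c). If $n>0$ then $\Sigma\subseteq\bar H$ and $0\leq(\bar H-\Sigma)\cdot\Sigma=\frac12(3-c-n)<1$. So $n=3-c$ and $\Sigma$ is a connected component of $\bar H$, which gives (b). The last equality is checked directly.
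\end{proof}

\begin{notation}
Write $B=\psi_*D=\bar H+\bar V_1+\dots+\bar V_\eta$, and define $e_j$, $q_j$ as in Section \ref{sec:models}. Put $r=\sum_j(e_j-1)$. A \emph{base point} is a point of $Z$ over which $\psi$ is not an isomorphism. A \emph{mark} is a $\psi$-exceptional curve not contained in $D$. Since $\rho(X)=\#D+\rho$,
\begin{equation}\label{eq:marks}
\text{the number of marks is } w+\eta+\rho-2.
\end{equation}
\end{notation}

The following remarks will be used repeatedly. Every base point has a $(-1)$-curve, hence a mark, over it. Every component of $B$ has self-intersection at least $-1$, so it contains a base point. The nodes of $\bar H$ are not base points, so no $\bar V_j$ passes through them, as $D$ is snc. Finally, as $D$ is an snc forest, $V_j$ meets each connected component of $H$ at most once.

\begin{lemma}[A second fibration]\label{lem:eta}
We have $\eta\geq2$. If $c=3$ or $w\leq2$ then $\eta\geq3$.
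\end{lemma}
\begin{proof}
If $c=3$, the fiber of the second ruling of $Z$ meets $D$ exactly $\eta$ times, so $\eta\geq3$. If $c\leq2$, we find a $\P^1$-fibration for which the horizontal part of $D$ consists of at most $\eta+1$ sections. This gives $\eta\geq2$, and in case of equality $w=3$ by \eqref{eq:max}.

For $c=1$ take the second ruling. For $c=2$ take the pencil of lines through a base point $q\in Q$. Its horizontal curves in $D$ are sections. They are among the following: the transform of one component of $Q$, the first exceptional curve $E_q$ over $q$, and the $V_j$ with $q\notin\bar V_j$. Thus $\eta\geq1$. The set $\bar V_1\cap Q$ contains a base point, and we choose it as $q$.
\end{proof}

We decompose $\psi$ into blowups and keep track of the reduced divisor, starting from $B$, as in Section \ref{sec:towers}. Let $\mu$ denote its multiplicity at the center of a blowup. A singular point of $B$ has two smooth branches. Hence $\mu\leq3$, with equality exactly for the second, \dots, $e_j$-th blowup in the resolution of the tangency at some $q_j$. There are $r$ such blowups. Let $u$ be the number of those which do not occur in $\psi$, and put
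\[
o=\sum_{\text{outer blowups}}(2-\mu),\qquad s=\sum_{\text{marks }A}(-1-A^2).
\]
All three numbers are nonnegative.

\begin{lemma}[The count]\label{lem:count}
We have $\theta=\rho+c+w+r-3-\eta-(u+o+s)$. In particular, if $\rho=1$ then
\begin{equation}\label{eq:key}
\eta+u+o+s\leq c+w+r-3.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma$ be the blowup of a point of multiplicity $\mu$ on a reduced divisor $R$. Let $E$ be its exceptional curve and $R'=\sigma^{-1}_*R+E$. Then $K'=\sigma^*K+E$ and $K'+R'=\sigma^*(K+R)+(2-\mu)E$, so $K\cdot(K+R)$ changes by $\mu-2$.

By Lemma \ref{lem:model} the initial value is $K_Z\cdot(K_Z+B)=c-1-2\eta$. The final divisor is the sum of $D$ and all marks. Therefore
\[
\theta+\sum_{\text{marks }A}K_X\cdot A=c-1-2\eta+(r-u)-o.
\]
By adjunction and \eqref{eq:marks}, the sum on the left equals $s-(w+\eta+\rho-2)$. This proves the formula, and \eqref{eq:key} follows from Lemma \ref{lem:theta}.
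\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
The type and the rank fix the number of blowups in $\psi$, so the discrete data admit finitely many choices. Call a point of the base $\P^1$ special if it lies under some $\bar V_j$, under a node of $\bar H$, or under a ramification point of a component of $\bar H$. There are $w-c$ nodes. By the Hurwitz formula the total ramification is $6-2w$, of which the fibers $\bar V_j$ account for $r$. So there are at most $\eta+6-w-c-r$ special points. By Lemma \ref{lem:eta} there are at least three, since for $\eta=2$ the curve $\bar H$ has a node.

The special points determine $(Z,B)$ up to finitely many choices. This is clear for $c=3$. For $c=2$ the conic is $y^2=g(z)$, and the zeros of the binary quadratic form $g$ are special. For $c=1$ the curve $\bar H$ consists of the graph of a tame cover of degree $4-w$ with special branch points, and of $w-1$ horizontal lines meeting it over special points. There are finitely many such covers and lines.

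Thus $(Z,B)$ depends on at most $\eta+3-w-c-r$ parameters, and the centers of the blowups on at most $o$ more. By Lemma \ref{lem:count} the total is at most $\rho-\theta$, and $\theta\geq1$ by Lemma \ref{lem:theta}.
\end{proof}

\section{The classification}\label{sec:proof}

We keep the notation of Section \ref{sec:count} and assume $\rho=1$. There are $w+\eta-1$ marks.

\subsection{Case $\width(\bar X)=3$}

\begin{lemma}\label{lem:w3}
If $w=3$ then $(X,D)$ is produced by a recipe \textnormal{(Ia)}, \textnormal{(Ib)} or \textnormal{(Ic)}.
\end{lemma}
\begin{proof}
Here $r=0$, so \eqref{eq:key} gives $\eta+o+s\leq c$. By Lemma \ref{lem:eta} we get $\eta=c\in\{2,3\}$ and $o=s=0$. Thus all blowups are inner and all marks are $(-1)$-curves.

Suppose $c=2$, and write $Q=Q_1+Q_2$. Each $Q_i$ contains a base point, which is one of the points $Q_i\cap\bar V_j$. Each $\bar V_j\cap Q$ contains a base point too. After renumbering, $q=Q_1\cap\bar V_1$ and $Q_2\cap\bar V_2$ are therefore base points. For the pencil of lines through $q$, the horizontal components of $D$ are among $E_q$, $V_2$ and the transform of $Q_2$. All three occur, because the height is $3$. They are pairwise disjoint, contrary to \eqref{eq:max}.

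So $c=3$, the model is I, and there are five marks. Let $\Gamma_0$ be the subgraph of $\Gamma$ with all six vertices, whose edges are the nodes which are not base points. It is a forest with at least four edges. Its vertices have degree at most $2$, since each component of $B$ contains a base point. Hence $\Gamma_0$ is one path, or two paths with $(5,1)$, $(4,2)$ or $(3,3)$ vertices.

Suppose a node $P\cap P'$ is the only base point on $P$ and also the only one on $P'$. Both curves must reach weight at least $2$, so both nodes on the first exceptional curve are blown up. Thus there are at least two marks over $P\cap P'$.

If $\Gamma_0$ is one path, this applies to its second and fifth vertices. The other three base points then carry one mark each, and we get (Ic). If $\Gamma_0$ consists of two paths, there are five base points with one mark each. The previous paragraph, applied to the two middle vertices, excludes $(3,3)$. Up to interchanging the rulings, the remaining cases are (Ia) and (Ib).
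\end{proof}

\subsection{Case $\width(\bar X)=2$}

\begin{lemma}\label{lem:w2}
If $w=2$ then $(X,D)$ is produced by a recipe \textnormal{II}, \textnormal{IV} or \textnormal{V}.
\end{lemma}
\begin{proof}
Let $H_1$ be the section and $H_2$ the $2$-section. We have $\eta\geq3$, and there are $\eta+1$ marks. Each set $\bar V_j\cap\bar H_2$ contains a base point, and $\bar H_1$ contains a further one, $q_0$. So these are all the base points, and $\psi$ is a tower over each of them, whose only mark is its $(-1)$-curve. Inequality \eqref{eq:key} reads
\[
\eta+u+o\leq c+r-1.
\]

Assume that $p|_{H_2}$ is separable. The Hurwitz formula gives $r\leq2$, and $r\leq1$ if $\cha\kk=2$. Hence $c=r=2$, $\eta=3$, $u=o=0$ and $\cha\kk\neq2$. The image of $B$ in $\P^2$ is a smooth conic with two tangent lines and a third line through their common point. This is model II. Since $u=o=0$, the towers over the tangency points are openings and the other two are cuts.

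Assume that $p|_{H_2}$ is inseparable. Then $\cha\kk=2$ and $r=\eta$, so $u+o\leq c-1$. The curve $H_1$ meets every $V_j$ with $q_0\notin\bar V_j$, and it meets $H_2$ if $c=1$. It has at most three neighbors in $D$, so $\eta\leq c+2$.

If $c=1$ then $\eta=3$ and $u=o=0$. By Lemma \ref{lem:model}(c), $\bar H_1$ is a horizontal line and $\bar H_2$ is the graph of an inseparable map of degree $2$. This gives recipe V.

If $c=2$ we get model IV with $u+o\leq1$. If $u=1$, one opening is short. If $o=1$, the outer blowup is either the first blowup at $q_0$, or it follows a cut or an opening. In both cases it starts a sprout. These are the variations of Definition \ref{def:operations}.
\end{proof}

\subsection{Case $\width(\bar X)=1$}

\begin{lemma}\label{lem:w1}
If $w=1$ then $(X,D)$ is produced by a recipe \textnormal{III} or \textnormal{VI}.
\end{lemma}
\begin{proof}
Now $c=1$, and $\bar H$ is the graph of a map of degree $3$. There are $\eta\geq3$ marks. As $V_j\cdot H\leq1$, the set $\bar V_j\cap\bar H$ contains a base point, and at least two of them if $e_j=1$. Hence $e_j\geq2$ for all $j$, the base points are $q_1,\dots,q_\eta$, and $\psi$ is a tower with a single mark over each of them.

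Assume that $p|_H$ is separable. By the Hurwitz formula $r\leq4$, and equality forces tame ramification. Inequality \eqref{eq:key} gives $3\leq\eta\leq r-1-u-o$. So $\eta=3$, $r=4$ and $u=o=0$. It follows that $(e_j)=(3,2,2)$ up to order, and $\cha\kk\neq2,3$. A cubic polynomial with two distinct critical points becomes $y^3-3y$ after affine coordinate changes, so we get recipe III.

Assume that $p|_H$ is inseparable, so we are in model VI. Since $V_j^2\leq-2$, the first two blowups resolving $q_j$ are performed. The second exceptional curve passes through the common point of $V_j$ and $H$. Either it is the mark, and the opening is short, or it lies in $D$, and the third blowup is performed because $D$ is snc.

It remains to exclude an outer blowup after $P_j$ has appeared. All curves of the tower created before such a blowup lie in $D$, and later blowups do not separate them. So $P_j$ is the center of a fork in $D$, with twigs containing $V_j$, $G_j$ and $H$, respectively. One twig must be $[2]$. As $V_j^2\leq-3$ and $G_j$ has two components, this twig is $H$. Then $H$ meets no $V_i$, so no opening is short. Thus $H^2\leq6-3\eta\leq-3$, a contradiction.
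\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Lemmas \ref{lem:w3}--\ref{lem:w1}.

(b) A recipe removes exactly $\#B-1$ curves and leaves an snc divisor $D$ with smooth rational components. So $\#D=\rho(X)-1$ and $F\cdot D=3$. If the outcome is admissible, $D$ contracts to a log terminal projective surface of rank one, with minimal resolution $X$. Lemma \ref{lem:fiber}(a) gives $K_{\bar X}\cdot\bar F=1-\lambda$, and shows that the height is $3$ if $\lambda\leq1$.

(c) The number of blowups is $\#D-1$, so finitely many recipes have a given outcome. The continuous data of a recipe are the sprouting point, if there is one, and the positions of the fibers. In models IV and VI these positions are taken modulo $\mathrm{PGL}_2(\kk)$, and in model V modulo the affine group, since these automorphisms of the base lift to $(Z,\bar H)$. This gives an irreducible family of dimension $m$.

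By Lemma \ref{lem:fiber}(b), a given pair $(X,D)$ has finitely many fibrations with $F\cdot D=3$, and each has finitely many contractions to a Hirzebruch surface. Such a contraction, with an ordering of the $\bar V_j$, determines the cross-ratios of the fibers. It also determines the sprouting point, because an automorphism of model IV fixing three fibers is trivial. So each isomorphism class occurs finitely many times.
\end{proof}

\begin{remark}[Log canonical surfaces]
If $\cha\kk\neq2,3$, the proof of Theorem \ref{thm:main}(a) uses only three facts: $D$ is an snc forest of rational curves of weights at least $2$, $\#D=\rho(X)-1$, and $\theta\geq1$. By \eqref{eq:theta} these hold whenever $\bar X$ has rank one, rational log canonical singularities and $K_{\bar X}\not\equiv0$. Hence all such surfaces of height $3$ are produced by recipes I--III as well.
\end{remark}

\section{The Torelli theorem}\label{sec:torelli}

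A birational morphism $X\to\P^2$ gives a basis $\ell,\varepsilon_1,\dots,\varepsilon_n$ of $\Pic X$, consisting of the total transforms of a line and of the exceptional curves. The Weyl group $W$ is generated by the reflections in $\varepsilon_i-\varepsilon_{i+1}$ and $\ell-\varepsilon_1-\varepsilon_2-\varepsilon_3$. An isometry $\Pic X\to\Pic X'$ is \emph{Cremona} if its matrix in some bases of this kind lies in $W$. Such an isometry preserves the canonical class.

By Nagata's theorem \cite{Na}, on the blowup of $n\geq3$ generic points the classes of $(-1)$-curves form the orbit $W\varepsilon_n$. The surface $X$ is a specialization of this blowup. Since $(-1)$-curves deform and effective classes specialize, a Cremona isometry $\phi$ has the following property:
\begin{equation}\label{eq:effective}
\text{$\phi$ and $\phi^{-1}$ send classes of $(-1)$-curves to effective classes.}
\end{equation}

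\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Property \eqref{eq:effective} also holds under the alternative hypothesis. Indeed, let $L$ be the pullback of an ample divisor on $\bar X$. Then $\phi(L)$ is the pullback of an ample class on $\bar X'$. For a $(-1)$-curve $A$ we have $(K_{X'}-\phi(A))\cdot\phi(L)<0$, so $\phi(A)$ is effective by Riemann--Roch. The same applies to $\phi^{-1}$.

Choose a fibration of $X$ satisfying \eqref{eq:max}, with fiber $F$. By Section \ref{sec:proof}, each component of a degenerate fiber lies in $D$ or is a $(-1)$-curve. Hence $F'=\phi(F)$ is effective, and $F'$ is nonnegative on the components of $D'$. Intersecting with $F$ and $F'$, we see that $K_{\bar X}$ and $K_{\bar X'}$ have the same sign.

\smallskip\noindent\textbf{Step 1.} \emph{If an irreducible curve $C\subseteq X'$ satisfies $F'\cdot C<0$, then $K_{X'}\cdot C<0$.}

Note that $C\not\subseteq D'$, so the claim is clear if $\bar X'$ is del Pezzo. In the other cases write $\pi^*\bar F=F+f$. The divisor $f$ is effective, and its support is the union of the connected components of $D$ which meet $F$.

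Assume $K_{\bar X}\equiv0$. Then $\lambda=1$, so $\ld(H_i)<1$ for all $i$, and the support of $\Delta_0$ contains that of $f$. The class $F'+\phi(f)$ is effective and orthogonal to $D'$, hence nef. So $\phi(f)\cdot C>0$, and $K_{X'}\cdot C=-\phi(\Delta_0)\cdot C<0$.

Assume that $K_{\bar X}$ is ample, and write $K_{\bar X}\equiv x\bar F$ with $x>0$. Put $\Delta=\Delta_0-xf$, so that $K_X+\Delta\equiv xF$. We claim that $\Delta$ is effective. Its coefficients are smaller than $1$ and $(D-\Delta)\cdot F=1$, so its horizontal coefficients are nonnegative. Write $\Delta=\Delta_+-\Delta_-$ with effective $\Delta_\pm$ having no common component. Then $\Delta_-$ is vertical, so
\[
0=(K_X+\Delta)\cdot\Delta_-=K_X\cdot\Delta_-+\Delta_+\cdot\Delta_--\Delta_-^2.
\]
The first two terms on the right are nonnegative and $D$ is negative definite, so $\Delta_-=0$. Therefore $K_{X'}\cdot C\leq(K_{X'}+\phi(\Delta))\cdot C=xF'\cdot C<0$.

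\smallskip\noindent\textbf{Step 2.} \emph{The class $F'$ defines a $\P^1$-fibration satisfying \eqref{eq:max}.}

A curve $C$ with $F'\cdot C<0$ has $C^2<0$, so it is a $(-1)$-curve by Step 1. Then $\phi^{-1}(C)$ is effective and negative on $F$, which is impossible. So $F'$ is nef, with $F'^2=0$ and $K_{X'}\cdot F'=-2$. By Riemann--Roch it moves, and by the Hodge index theorem its moving part is proportional to $F'$. Hence $F'$ is the fiber class of a $\P^1$-fibration. This fibration has the same $(w,c)$ as the one of $X$. The argument is symmetric in $X$ and $X'$, so this pair is maximal on $X'$ too.

\smallskip\noindent\textbf{Step 3.} \emph{Comparison of the fibers.}

On both surfaces every component of a degenerate fiber is a boundary component or a $(-1)$-curve. By \eqref{eq:effective}, $\phi$ identifies the cones spanned by the vertical curves. Their extremal rays are spanned by the components of degenerate fibers, so $\phi$ matches these components.

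The contractions in Lemma \ref{lem:model} are chosen by means of intersection numbers only. We can therefore contract corresponding curves on $X$ and $X'$. Then the centers of corresponding blowups lie on corresponding curves, so the two recipes agree.

If $m=0$, there is an isomorphism $(Z,B)\cong(Z',B')$ matching the components and the base points. In model II one may have to compose it with $y\mapsto-y$, which exchanges the two points of $\bar V_1\cap\bar H_2$. All blowups are inner, so this isomorphism lifts to $(X,D)\cong(X',D')$. The lift induces $\phi$, since the matched curves span $\Pic X\otimes\Q$.
\end{proof}

\section{Cascades}

\begin{proof}[Proof of Proposition \ref{prop:cascade}]
The recipe is one of I--III.

(a) The models and all centers of blowups are defined over the prime field. In Section \ref{sec:proof} we saw that \eqref{eq:key} is an equality, so $\theta=1$. As $K_X^2=9-\#D$, this means $\sum_i(3-b_i)=8$. If $K_{\bar X}$ is nef then some $b_i\geq3$, because $K_X$ is not nef. So $K_{\bar X}^2<1$ by \eqref{eq:theta}.

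The number of singular points is the Euler characteristic of the graph of $D$. For $\Gamma$ it equals $-3$, $-2$, $-1$ in models I, II, III. A cut raises it by $1$, and removing some $P_j$ raises it by $2$. So there are $2+k$ singular points, where $k$ is the number of removed curves $P_j$. We have $k\leq2$, since otherwise we are in model III and $H$ has weight $1$.

(b) Call a mark \emph{swappable} if it comes from a cut and joins a curve $C\subseteq D$ of weight $2$ to one of weight at least $3$. Contract such a mark and drop $C$ from $D$; this is a swap in the sense of \cite{PP1}. The new divisor is admissible, so we obtain the minimal resolution of a log terminal surface of rank one and height at most $3$. This surface is del Pezzo or has height $3$. By induction on $\rho(X)$, it suffices to show that $\bar X$ is del Pezzo if no mark is swappable. Assume the latter.

Consider a cut of $PQ$ with slope $x>1$. Its mark meets the previous exceptional curve, which has weight $2$. So its other neighbor has weight $2$ as well. That neighbor passes through the last two centers, so it is not one of the new exceptional curves. Hence it is $P$. It follows that $x=2$, that $P$ had weight $0$ before the cuts, and that $P$ takes part in no other cut. We apply this to each recipe.

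In (Ia) the cut $H_1V_3$ has slope $1$ and joins weights $2$ and $3$. In (Ic) the same holds for the cut between $V_1$ and the first exceptional curve over $V_1\cap H_3$. So these cases do not occur. In (Ib) all weights equal $2$.

In II and III a cut at $P_j$ has slope $1$, and gives $P_j$ weight $2$. Its other end must then have weight $2$, so it is the multisection. In III it follows that the connected component of $D$ containing $H$ has only weights $2$.

In II the cut $H_1V_j$ has slope $1$ and $H_1$ gets weight $2$. So $V_j$ has weight $2$, which forces $j=1$. Whatever the slope of the cut $V_1H_2$, the curve $H_2$ then has weight $2$. So all weights equal $2$.

In all cases $\ld(H_i)=1$ for every $i$. Thus $\lambda=3$ and $\bar X$ is del Pezzo.
\end{proof}

\section{Exotic pairs and comparison with the list of Palka and Pe{\l}ka}\label{sec:comparison}

Below, $PQ\colon x$ denotes the cut of $PQ$ with slope $x$. Horizontal components are printed in bold.

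\begin{proof}[Proof of Proposition \ref{prop:pairs}]
(a) Let $E$ be the exceptional curve of the initial blowup in (Ic). Consider the recipes
\begin{align*}
\text{(Ic)}&\quad V_1E\colon k-1,\quad H_3E\colon1,\quad V_2H_1\colon2,\quad H_2V_3\colon k-1,\quad H_1V_3\colon1;\\
\text{(Ia)}&\quad V_1H_3\colon k,\quad H_3V_3\colon1,\quad V_2H_1\colon2,\quad H_2V_3\colon k-1,\quad H_1V_3\colon1.
\end{align*}
Both have the outcome $[2,\mathbf2,k,\boldsymbol{k-1},2,\mathbf2,(2)_{k-1}]+[3,(2)_{k-2}]$, with $V_1$ as the third curve. Put $N=3k^2-2k-12$. By \eqref{eq:ld}, the log discrepancies along the first chain are $1/N$ times
\[
2k^2-k-8,\quad k^2-4,\quad k,\quad 4,\quad 3k-4,\quad 6k-12,\quad\dots
\]
Hence $1-\lambda=2k(k-4)/N$, which gives the sign of $K_{\bar X}$. For $k\geq4$ the height is $3$ by Theorem \ref{thm:main}(b). For $k=3$ we get the pair from \cite[Example 4.9]{PP3}.

The first chain has no symmetry. So an isomorphism of the two surfaces would match the horizontal components, and hence the fibrations, by Lemma \ref{lem:fiber}(b). But the second chain lies in the fiber containing $V_1$ for the first recipe, and in a different fiber for the second. So the surfaces are not isomorphic.

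(b) Let $\bar X_1$, $\bar X_2$ be given by the recipes
\begin{align*}
\text{(Ia)}&\quad V_1H_3\colon2,\quad V_2H_1\colon2,\quad H_2V_3\colon2,\quad H_1V_3\colon1,\quad H_3V_3\colon3;\\
\text{(Ib)}&\quad V_1H_3\colon2,\quad H_1V_3\colon2,\quad V_2H_2\colon3,\quad H_3V_2\colon2,\quad H_2V_3\colon1.
\end{align*}
Their outcomes are $[2,\mathbf2,2,\mathbf2,2,\mathbf4,2]+[2,3,2,2]$ and $[2,2,\mathbf2,2,\mathbf2,4,2]+[2,\mathbf3,2,2]$. The log discrepancies along the two chains are
\[
\tfrac18(7,6,5,4,3,2,5)\qquad\text{and}\qquad\tfrac1{11}(8,5,7,9).
\]
So $\lambda=\frac32$ and $\lambda=\frac{16}{11}$, respectively, and both surfaces are del Pezzo. We have $\theta=1$, so $K_{\bar X_i}^2=\frac1{22}$ by \eqref{eq:theta}.

A mark $A$ joining curves $C,C'$ has $-\pi^*K_{\bar X_i}\cdot A=\ld(C)+\ld(C')-1$. For the five marks of $\bar X_1$, in the order above, these numbers are
\[
\tfrac14,\quad\tfrac14,\quad\tfrac5{22},\quad\tfrac9{44},\quad\tfrac3{44}.
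\]
The marks and the components of $D$ generate the Picard group of the resolution. So every curve on $\bar X_1$ has anticanonical degree in $\frac1{44}\Z$. On $\bar X_2$ the mark of the cut $H_3V_2$ has degree $\frac5{11}+\frac58-1=\frac7{88}$. Thus $\bar X_1\not\cong\bar X_2$.

Suppose that one of the two resolutions has a fibration with $F\cdot D\leq2$. For a chain $T$, the $i$-th diagonal entry of the inverse of its negated intersection matrix is $d(T^{<i})d(T^{>i})/d(T)$, where $T^{<i}$ and $T^{>i}$ are the parts before and after the $i$-th curve. For our chains these entries are at most $\frac{51}{32}$. By Lemma \ref{lem:fiber}(b),
\[
22\,(K_{\bar X_i}\cdot\bar F)^2=\bar F^2=-f^2\leq4\cdot\tfrac{51}{32},
\]
so $-K_{\bar X_i}\cdot\bar F<\frac58$. By Lemma \ref{lem:fiber}(a) this forces the curve of weight $4$ to be a $2$-section. Then $22(K_{\bar X_i}\cdot\bar F)^2=\frac{11}2$, while $-f^2=\frac32$; a contradiction. So both surfaces have height $3$.

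Finally, a del Pezzo surface of rank one and height at least $3$ without canonical singular points has no descendant with elliptic boundary \cite[Lemma 2.13]{PP3}.
\end{proof}

\begin{remark}[The second del Pezzo pair]
Both surfaces in Proposition \ref{prop:pairs}(b) occur in \cite[Lemma 4.12]{PP3}. They are item (7) with $k=4$ and item (23) with $(a,b,c,d)=(2,4,2,2)$. The coincidence of their singularity types is not noted there, so this type should be added to the exceptions in \cite[Theorem A(b)]{PP3}.
\end{remark}

\begin{remark}[The four-parameter series]
Item (23) of that lemma is recipe (Ib) with the cuts $V_1H_3\colon a$, $H_1V_3\colon d$, $V_2H_2\colon b-1$, $H_3V_2\colon c$ and $H_2V_3\colon1$. Using \eqref{eq:ld} we find
\[
\begin{array}{c|ccc}
(a,b,c,d) & (3,2,3,3) & (2,4,2,3) & (2,4,3,3)\\ \hline
\lambda & \frac{33}{37}+\frac7{31}>1 & \frac{46}{67}+\frac37>1 & \frac{62}{95}+\frac3{11}<1.
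\end{array}
\]
So the list of del Pezzo parameters in \cite[Table 2]{PP3} should include the first two quadruples. It should not include the third, which gives a surface with ample canonical divisor.
\end{remark}

\begin{thebibliography}{Ko13}
\bibitem[AL]{AL} V.~Alexeev, W.~Liu, \emph{Log surfaces of Picard rank one from four lines in the plane}, arXiv:1902.00102.
\bibitem[Ar]{Ar} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.
\bibitem[Be]{Be} F.~Bernasconi, \emph{Kawamata--Viehweg vanishing fails for log del Pezzo surfaces in characteristic 3}, J. Pure Appl. Algebra \textbf{225} (2021).
\bibitem[FZ]{FZ} H.~Flenner, M.~Zaidenberg, \emph{$\Q$-acyclic surfaces and their deformations}, Contemp. Math. \textbf{162} (1994), 143--208.
\bibitem[Hw]{Hw} D.~Hwang, \emph{Algebraic Montgomery--Yang problem and cascade conjecture}, arXiv:2012.13355.
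\bibitem[HK]{HK} D.~Hwang, J.~Keum, \emph{Construction of singular rational surfaces of Picard number one with ample canonical divisor}, Proc. Amer. Math. Soc. \textbf{140} (2012); arXiv:1007.1936.
\bibitem[KM]{KM} S.~Keel, J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.
\bibitem[Ko08]{Ko08} J.~Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.
\bibitem[Ko13]{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.
\bibitem[La]{La} J.~Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. \textbf{442} (2024), 109568.
\bibitem[Na]{Na} M.~Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.
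\bibitem[PP1]{PP1} K.~Palka, T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.
\bibitem[PP3]{PP3} K.~Palka, T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. III. Height 3}, arXiv:2508.13609.
\bibitem[Zh]{Zh} D.-Q.~Zhang, \emph{Logarithmic Enriques surfaces}, J. Math. Kyoto Univ. \textbf{31} (1991), 419--466.
\end{thebibliography}

\end{document}
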